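\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Depth and regularity of tableau ideals revisited]{Depth and regularity of tableau ideals: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hoang and Vu's formula for the depth of a tableau ideal. We show that their formula for the regularity is an upper bound that can be strict, and we prove an exact formula for all fillings.
\end{abstract}

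\maketitle

\section{Introduction}

Let $\lambda=(\lambda_1,\ldots,\lambda_n)$ be a partition and let $m=\lambda_1$. Its Young diagram consists of the boxes $(i,j)$ with $1\le j\le\lambda_i$, the rows being numbered from the top. A \emph{filling} $Y$ assigns a positive integer weight $w(i,j)$ to each box. Its \emph{tableau ideal} is
$$I(Y)=\big((x_iy_j)^{w(i,j)} \mid (i,j)\text{ is a box}\big)\subseteq S=\kk[x_1,\ldots,x_n,y_1,\ldots,y_m],$$
where $\kk$ is a field and $S$ has the standard grading.

When all weights are $1$, this is the Ferrers ideal, which was resolved by Corso and Nagel \cite{CN}. In general it is a weighted edge ideal in the sense of Paulsen and Sather-Wagstaff \cite{PS}. Resolutions for some fillings of rectangles appear in \cite{KRS}, and skew shapes are studied in \cite{HV2}. Hoang and Vu \cite{HV} stated recursions for the depth and the regularity of $S/I(Y)$ for every filling, and we know of no later proof of either. We prove their depth statements in full by a shorter argument. Their regularity statements are false in the stated generality, and the same method yields a correct replacement. All references to \cite{HV} are to its arXiv version, which we have not compared with the journal version.

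Write $\omega$ for the least weight in $Y$. A box $(\gamma,\delta)$ of weight $\omega$ is \emph{minimal} if no other box $(i,j)$ with $i\le\gamma$ and $j\le\delta$ has weight $\omega$.

\begin{thm}[{\cite[Theorem 1.1]{HV}}]\label{thm_depth}
For every filling $Y$ and every minimal box $(\gamma,\delta)$,
$$\depth S/I(Y)=\min\{\depth S/(I(Y),x_\gamma),\ \depth S/(I(Y),y_\delta)\}.$$
\end{thm}

We call rows and columns \emph{lines}, and we identify row $i$ with $x_i$ and column $j$ with $y_j$. For a line $v$, let $T(v)$ be the set of lines that cross $v$ in a box of weight $\omega$. Let $h$ be the largest value of $i+j$ over all boxes $(i,j)$. The regularity satisfies the following recursion.

\begin{thm}\label{thm_reg}
For every filling $Y$, the regularity of $S/I(Y)$ is the largest of the numbers
$$(\omega-1)h+1\qquad\text{and}\qquad(\omega-1)|T(v)|+\reg S/(I(Y),T(v)),$$
where $v$ runs over the lines with $T(v)\ne\emptyset$.
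\end{thm}

In \cite[Theorem 1.4]{HV} it is asserted that the next inequality is an equality for every minimal box.

\begin{thm}\label{thm_two}
Suppose that $Y$ has at least two boxes and that $w(\gamma,\delta)=\omega$. Then
\begin{equation}\label{eq_two}
\reg S/I(Y)\le\omega-1+\max\{\reg S/(I(Y),x_\gamma),\ \reg S/(I(Y),y_\delta)\}.
\end{equation}
Equality holds if $\omega=1$. It also holds if both of the following are true:
\begin{enumerate}
\item[(R)] row $\gamma$ is a longest row, or $\omega$ occurs only once in column $\delta$;
\item[(C)] column $\delta$ is a longest column, or $\omega$ occurs only once in row $\gamma$.
\end{enumerate}
\end{thm}

\begin{exam}\label{ex_counter}
The only minimal box of the filling
$$\begin{ytableau}
3&5&7\\
2&5\\
2&4
\end{ytableau}$$
is $(2,1)$. For this box the left side of \eqref{eq_two} is at most $21$ and the right side is at least $22$. We check this in Example \ref{ex_check}, without using any of our results.
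\end{exam}

The only result we quote beyond textbook facts is Takayama's formula for local cohomology. The proofs have three steps.
\begin{enumerate}
\item Each multidegree singles out a set of \emph{alive} lines. Local cohomology occurs when this set is empty or spans a rectangle (Lemma \ref{lem_critical}).
\item One modification of the multidegree reduces us to a rectangle that carries the largest exponent (Lemma \ref{lem_top}).
\item Each inequality then follows by deleting or inserting lines with exponent less than $\omega$.
\end{enumerate}
This replaces the chains of reductions in \cite[Lemmas 3.4, 4.4 and 4.5]{HV}. We do not alter the weights, and we need neither the Betti numbers of Ferrers ideals nor theorems comparing $I$ with $I:x$ and $(I,x)$. The three theorems above are proved without induction.

Several ingredients come from \cite{HV}. The description of the alive lines corresponds to Lemma 2.13 there, the role of rectangles appears in Lemmas 2.22 and 4.3, and the idea of raising the exponent of $y_\delta$ to $\omega$ is in the last step of Lemma 3.4. Like \cite{HV}, we follow \cite{MNPTV} in computing regularity from degree complexes. The main new ingredient is the second step.

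Iterating the recursions gives a combinatorial statement. Choose a minimal box and delete its row or its column. Repeat this in the remaining filling until no box is left. The resulting sequence $M$ of boxes, each marked with the deleted line, is an \emph{admissible collection}. If its boxes have weights $w_1,\ldots,w_s$, put
$$d(M,Y)=n+m-s,\qquad r(M,Y)=\sum_{t=1}^s(w_t-1)+w_s.$$
These are the statistics of \cite{HV}; see Remark \ref{rem_final}(1).

\begin{thm}\label{thm_main}
For every filling $Y$, with $M$ running over its admissible collections,
$$\depth S/I(Y)=\min_M d(M,Y),\qquad \reg S/I(Y)\le\max_M r(M,Y).$$
The inequality is an equality if $Y$ is weakly increasing along rows and columns, if its shape is a rectangle, or if no weight greater than $1$ is repeated within a line. It is strict in Example \ref{ex_counter}.
\end{thm}

Thus the depth half of \cite[Theorem 1.6]{HV} holds for all fillings, while the regularity half, which asserts equality, does not.

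Section \ref{sec_pre} contains the lemmas shared by the two invariants. Theorem \ref{thm_depth} is proved in Section \ref{sec_depth}, and the remaining results in Section \ref{sec_reg}.

\section{Preliminaries}\label{sec_pre}

From now on a filling may have empty rows and columns, each with its own variable. Let $V$ be the set of lines. For $T\subseteq V$, let $Y-T$ be obtained by removing the lines in $T$ with their boxes and keeping all other lines. We abbreviate $\depth S/I(Y)$ and $\reg S/I(Y)$ to $\depth Y$ and $\reg Y$. Then $\depth(Y-T)$ and $\reg(Y-T)$ are the invariants of $S/(I(Y),T)$. A filling without boxes has depth $|V|$ and regularity $0$.

A row and a column \emph{meet} if they share a box. For lines $u,v$ that meet, $w(u,v)$ is the weight of that box. We use one property of the shape: if $x_p$ meets $y_q$, then $x_i$ meets $y_j$ for all $i\le p$ and $j\le q$.

\subsection{Degree complexes}
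Let $I\subset S$ be a monomial ideal and let $\mm$ be the maximal homogeneous ideal. For $\alpha\in\mathbb Z^V$, put $G_\alpha=\{v\mid\alpha_v<0\}$. The \emph{degree complex} $\Delta_\alpha$ consists of the sets $E\subseteq V\setminus G_\alpha$ such that, for each minimal monomial generator $f$ of $I$, some $v\notin E\cup G_\alpha$ has $\alpha_v<\deg_v f$. Takayama's formula (\cite{Ta}, see also \cite[Theorem 1.1]{MT}) states that
\begin{equation}\label{eq_Tak}
\dim_\kk H^i_\mm(S/I)_\alpha=\dim_\kk\widetilde H_{i-|G_\alpha|-1}(\Delta_\alpha;\kk).
\end{equation}
The sources list separately some degrees in which the left side vanishes. In those degrees $\Delta_\alpha$ is void or a cone, so \eqref{eq_Tak} holds for all $\alpha$. Among the pairs $(i,\alpha)$ for which \eqref{eq_Tak} is nonzero, $\depth S/I$ is the least $i$ and $\reg S/I$ is the largest $i+\sum_v\alpha_v$.

\subsection{Critical exponents of tableau ideals}
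In the definition of $\Delta_\alpha$, a negative entry acts like an infinitely large one. We record it as such.

\begin{defn}
An \emph{exponent} is a vector $a\in\{0,1,2,\ldots,\infty\}^V$. A line $v$ is \emph{finite} or \emph{infinite} according to its entry $a_v$. A line $u$ \emph{kills} a line $v$ if they meet and $a_u\ge w(u,v)$. A line is \emph{alive} if it is finite and is not killed. We call $a$
\begin{enumerate}
\item \emph{proper} if no two lines kill each other;
\item \emph{rectangular} if it is proper, some row and some column are alive, and every alive row meets every alive column;
\item \emph{critical} if it is rectangular, or if it is proper and no line is alive.
\end{enumerate}
For critical $a$, let $\varepsilon(a)$ be $1$ if $a$ is rectangular and $0$ otherwise, and put
$$d(a)=|\{v\mid a_v=\infty\}|+\varepsilon(a),\qquad r(a)=\sum_{a_v<\infty}a_v+\varepsilon(a).$$
\end{defn}

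Up to a shift by one, proper exponents are the weighted vertex covers of \cite{PS}. For a proper exponent, every killed line is finite.

\begin{lem}\label{lem_critical}
We have $\depth Y=\min d(a)$ and $\reg Y=\max r(a)$, where $a$ runs over the critical exponents.
\end{lem}

\begin{proof}
Given $\alpha\in\mathbb Z^V$, replace its negative entries by $\infty$ to obtain $a$. A set $E$ of finite lines is a face of $\Delta_\alpha$ exactly when every box lies on a line outside $E$ whose entry is less than the weight of the box. So $\Delta_\alpha$ is void if $a$ is not proper. If $a$ is proper, the faces are the sets of alive lines no two of which meet.

If no line is alive, then $\Delta_\alpha=\{\emptyset\}$. If $a$ is rectangular, then $\Delta_\alpha$ is a disjoint union of two nonempty simplices. In these cases the reduced homology is nonzero exactly in degree $\varepsilon(a)-1$.

In the remaining cases $\Delta_\alpha$ is acyclic. Indeed, it is a nonempty simplex if only rows or only columns are alive. Otherwise the lowest alive row $x_p$ does not meet the rightmost alive column $y_q$. We can add $x_p$ to any face that contains a row, and $y_q$ to any face that does not. Hence $\Delta_\alpha$ is the union of the stars of $x_p$ and $y_q$. These are cones, and their intersection is a cone with apex $x_p$, so the Mayer--Vietoris sequence applies.

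By \eqref{eq_Tak}, $H^i_\mm(S/I(Y))_\alpha\neq0$ exactly when $a$ is critical and $i=d(a)$. For fixed $a$, the number $i+\sum_v\alpha_v$ is largest when all negative entries are $-1$, and then it equals $r(a)$.
\end{proof}

\begin{lem}\label{lem_top}
Suppose that $Y$ has a box. For every critical $a$ there is a rectangular $b$ such that $d(b)\le d(a)$, $r(b)\ge r(a)$, and the largest finite entry of $b$ occurs on an alive line.
\end{lem}

\begin{proof}
Since $a$ is proper, it has a finite entry. Let $t$ be the largest one. By symmetry we may assume that $t=a_z$ for a row $z$. Let $C$ be the set of columns that are not killed, that is, the alive and the infinite columns. We change only the entries on $C$. Such changes keep the exponent proper and do not affect which columns are killed.

First give every column in $C$ the entry $t$. No column now has an entry above $t$, so a column that killed $z$ would be killed by $z$. Thus $z$ is now alive. Let $x_p$ be the lowest row that is now alive.

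We claim that $x_p$ meets some column in $C$, and that it meets every column that was alive for $a$. This is clear if $x_p$ was alive for $a$, since $a$ is then rectangular. Otherwise $x_p$ was killed by a column $y$ whose entry has dropped, so $a_y=\infty$ and $y\in C$. For the exponent $a$, each alive column meets an alive row, while $y$ meets none. So these columns lie to the left of $y$ and therefore meet $x_p$.

By the claim, the columns in $C$ that miss $x_p$ were infinite for $a$. Give them back the entry $\infty$ and call the result $b$. The lowest alive row is still $x_p$. The alive columns are the columns in $C$ that meet $x_p$, and they have entry $t$. Hence $b$ is rectangular and its largest finite entry occurs on an alive line.

No finite entry of $a$ has decreased or become infinite. If $\varepsilon(a)=0$, then all of $C$ was infinite, so at least one infinite entry has become finite. Both inequalities follow.
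\end{proof}

In particular, when $Y$ has a box, both extrema in Lemma \ref{lem_critical} are attained at rectangular exponents.

Call a line \emph{low} if its entry is less than $\omega$. A low line kills nothing. Hence \emph{deleting or inserting low lines affects neither properness nor which of the other lines are alive}. A line $v$ with entry $\omega$ kills exactly the lines in $T(v)$.

\begin{lem}\label{lem_delete}
Let $a$ be rectangular, and let the row $x$ meet the column $y$ in a box of weight $\omega$. Then one of the following holds:
\begin{enumerate}
\item some $u\in\{x,y\}$ is low, and $a$ restricts to a rectangular exponent of $Y-u$;
\item $x$ and $y$ are low, and they are the only alive lines.
\end{enumerate}
\end{lem}

\begin{proof}
If one of $x,y$ is not low, it kills the other. The other is then low and not alive, and we take it as $u$. If both are low and (2) fails, there is an alive row other than $x$ or an alive column other than $y$. Take $u=x$ or $u=y$, respectively.
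\end{proof}

\section{Depth of tableau ideals}\label{sec_depth}

\begin{proof}[Proof of Theorem \ref{thm_depth}]
Put $x=x_\gamma$ and $y=y_\delta$.

\medskip\noindent\textbf{Step 1.} $\depth Y\ge\min\{\depth(Y-x),\depth(Y-y)\}$.

Choose a rectangular $a$ with $d(a)=\depth Y$ and apply Lemma \ref{lem_delete}. In case (1), the restriction of $a$ shows that $\depth(Y-u)\le d(a)$. In case (2), delete $x$ and give $y$ the entry $\infty$. The result is proper because $y$ is not killed. It has no alive line and one more infinite line, so $\depth(Y-x)\le d(a)$.

\medskip\noindent\textbf{Step 2.} $\depth Y\le\depth(Y-x)$. The inequality for $y$ follows by symmetry.

If $Y-x$ has no box, its depth is $|V|-1\ge\dim S/I(Y)$, and we are done. Otherwise choose a rectangular exponent $a$ of $Y-x$ with $d(a)=\depth(Y-x)$. Let $x_p$ be its lowest alive row and $y_q$ its rightmost alive column, numbered as in $Y$. Extend $a$ to $Y$ by $a_x=0$. If $x$ is killed or meets $y_q$, the extension is rectangular with the same value of $d$, and we are done.

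So assume that $x$ is alive and misses $y_q$. Then $y$ is low and $p<\gamma$. Since the box $(\gamma,\delta)$ is minimal, $x$ is the highest row in $T(y)$. Hence all rows in $T(y)$ lie below $x_p$. Define $b$ by
$$b_y=\omega,\qquad b_u=0\ \text{ for }u\in T(y),\qquad b_v=a_v\ \text{ otherwise}.$$
Now $y$ kills exactly the rows in $T(y)$, and these kill nothing. So $b$ is proper, and its alive rows are those of $a$ on $Y-x$. Alive columns remain alive. A newly alive column was previously killed by a row in $T(y)$, so it meets the higher row $x_p$. Thus $b$ is rectangular. It has no new infinite entry, and so $\depth Y\le d(b)\le\depth(Y-x)$.
\end{proof}

\section{Regularity of tableau ideals}\label{sec_reg}

Throughout this section $Y$ has a box. The \emph{corner} of a rectangular exponent is the box in which its lowest alive row meets its rightmost alive column.

\begin{lem}\label{lem_flat}
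We have $\reg Y\ge(\omega-1)h+1$. If $a$ is rectangular with corner $(p,q)$ and all its finite lines are low, then these lines are among $x_1,\ldots,x_p,y_1,\ldots,y_q$, and so $r(a)\le(\omega-1)(p+q)+1$.
\end{lem}

\begin{proof}
Take a box $(i,j)$ with $i+j=h$. Give $x_1,\ldots,x_i,y_1,\ldots,y_j$ the entry $\omega-1$ and all other lines the entry $\infty$. Neither $(i+1,j)$ nor $(i,j+1)$ is a box, so no infinite line meets $x_i$, $y_j$ or another infinite line. This exponent is therefore rectangular, and its value of $r$ is $(\omega-1)h+1$.

For the second statement, a finite row below $x_p$ would be killed by some column. That column is not low, so it is infinite and kills $x_p$ too, a contradiction. The same argument applies to columns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_reg}]
We prove the two inequalities in turn.

\medskip\noindent\textbf{Step 1.} $\reg Y$ is at least each of the listed numbers.

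Lemma \ref{lem_flat} covers the first number. Let $T=T(v)\neq\emptyset$, and choose a critical exponent $a$ of $Y-T$ with $r(a)=\reg(Y-T)$. Insert the lines of $T$ with entry $\omega-1$, and replace $a_v$ by $\max\{a_v,\omega\}$. The inserted lines are killed by $v$ and kill nothing, and there are no new kills among the other lines. So the result is proper and has the same alive lines as $a$. Hence $\reg Y\ge(\omega-1)|T|+\reg(Y-T)$.

\medskip\noindent\textbf{Step 2.} $\reg Y$ is at most one of the listed numbers.

By Lemma \ref{lem_top}, there is a rectangular $a$ with $r(a)=\reg Y$ whose largest finite entry occurs on an alive line $z$. By symmetry, let $z$ be a row. If $z$ is low, then $r(a)\le(\omega-1)h+1$ by Lemma \ref{lem_flat}.

Suppose that $z$ is not low, and take a column $y$ with $T(y)\ne\emptyset$. If $y$ and all rows in $T(y)$ were low, we could raise $a_y$ to $\omega$. The exponent would stay proper, and $z$ and all alive columns would stay alive. It would thus be rectangular with a larger value of $r$, which is impossible. So some $v\in\{y\}\cup T(y)$ is not low. The set $T(v)$ is nonempty, and its lines are killed by $v$ and are low by properness. Deleting them leaves a rectangular exponent. Hence $r(a)\le(\omega-1)|T(v)|+\reg(Y-T(v))$.
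\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_two}]
Put $x=x_\gamma$ and $y=y_\delta$.

\medskip\noindent\textbf{Step 1.} The inequality.

Choose a rectangular $a$ with $r(a)=\reg Y$ whose largest finite entry occurs on an alive line. In case (1) of Lemma \ref{lem_delete}, we get $r(a)\le\omega-1+\reg(Y-u)$. In case (2), all finite lines are low and the corner is $(\gamma,\delta)$. This corner is not $(1,1)$: one of $(1,2)$ and $(2,1)$ is a box, so by Lemma \ref{lem_flat} an infinite line would kill $x_1$ or $y_1$. By symmetry, let $\gamma>1$. Then $Y-x$ contains the box $(\gamma-1,\delta)$ and has no weight below $\omega$. The two parts of Lemma \ref{lem_flat} give
$$r(a)\le(\omega-1)(\gamma+\delta)+1\le\omega-1+\reg(Y-x).$$

\medskip\noindent\textbf{Step 2.} The cases of equality.

By symmetry, it suffices to prove $\reg Y\ge\omega-1+\reg(Y-x)$ when $\omega=1$ or (R) holds. If $T(y)=\{x\}$, or if $Y-x$ has no box, this follows from Theorem \ref{thm_reg}. Otherwise choose a rectangular exponent $a$ of $Y-x$ with $r(a)=\reg(Y-x)$, and let $y_q$ be its rightmost alive column. Extend it by $a_x=\omega-1$. If $x$ is killed or meets $y_q$, the extension is rectangular, and we are done. If not, then $x$ is not a longest row, so (R) fails and $\omega=1$. In this case put $a_x=\infty$ instead. Since $x$ is not killed and $y_q$ stays alive, we obtain a rectangular exponent with the same value of $r$.
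\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
An admissible collection of $Y$ consists of a minimal box, one of its two lines $u$, and an admissible collection $M'$ of $Y-u$. Here $M'$ is empty if $Y-u$ has no box. Since $d(M,Y)$ counts the lines that are never deleted, $d(M,Y)=d(M',Y-u)$. The depth formula holds for a filling without boxes, so it follows from Theorem \ref{thm_depth} by induction.

Let $R(Y)=\max_M r(M,Y)$, and let $R$ be $0$ for fillings without boxes. If $Y$ has one box, then $R(Y)=2\omega-1=\reg Y$. If it has more, then
$$R(Y)=\omega-1+\max_u R(Y-u),$$
where $u$ runs over the lines through minimal boxes. Indeed, collections of length one can be ignored, since longer ones exist and have $r\ge2\omega-1$. Now \eqref{eq_two} gives $\reg Y\le R(Y)$ by induction.

Each of the three listed classes is closed under deleting lines, if we disregard empty lines. In each class, every minimal box satisfies the conditions for equality in Theorem \ref{thm_two}. (For a weakly increasing filling the only minimal box is $(1,1)$.) So the same induction gives equality. The last assertion is verified in the next example.
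\end{proof}

\begin{exam}\label{ex_check}
Let $Y$ be the filling in Example \ref{ex_counter}. Write $I(Y)=K+(f)$, where $f=(x_1y_3)^7$ and
$$K=\big((x_1y_1)^3,(x_1y_2)^5,(x_2y_1)^2,(x_2y_2)^5,(x_3y_1)^2,(x_3y_2)^4\big).$$
The least common multiple of the generators of $K$ has degree $22$, so the Taylor resolution gives $\reg S/K\le21$. Put
$$J=K:f=(y_1^3,\ y_2^5,\ x_2^2y_1^2,\ x_3^2y_1^2,\ x_3^4y_2^4).$$
The quotients of $S$ by
$$J:y_1^2=(y_1,y_2^5,x_2^2,x_3^2)\qquad\text{and}\qquad(J,y_1^2)=(y_1^2)+y_2^4(y_2,x_3^4)$$
have regularity $6$ and $8$, respectively. Hence $\reg S/J\le\max\{6+2,8\}=8$. The exact sequence $0\to(S/J)(-14)\to S/K\to S/I(Y)\to0$ now gives
$$\reg S/I(Y)\le\max\{21,\ 8+14-1\}=21.$$

On the other hand, consider the monomial $g=x_1^7x_3^4y_1^2y_2^4y_3^7$ of degree $24$. The generators of $I(Y-x_2)$ that divide $g$ are $f$, $(x_3y_1)^2$ and $(x_3y_2)^4$. Their least common multiple is $g$, and none of them can be omitted. So the Taylor resolution of the quotient by $I(Y-x_2)$ has just one basis element of multidegree $g$, in homological degree $3$. Therefore $\beta_{3,24}\ne0$ and $\reg S/(I(Y),x_2)\ge21$. Since $\omega=2$, the right side of \eqref{eq_two} is at least $22$.

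Finally, the boxes $(2,1),(3,1),(3,2),(1,2),(1,3)$, marked with the lines $x_2,y_1,x_3,y_2,y_3$, form an admissible collection $M$ with
$$r(M,Y)=1+1+3+4+6+7=22>\reg S/I(Y).$$
\end{exam}

\begin{rem}\label{rem_final}
\begin{enumerate}
\item In \cite{HV}, $d(M,Y)$ is a sum $d_1+\cdots+d_s$, where $d_t$ counts the variables that become free at step $t$. Every line that is never deleted becomes empty at exactly one step, so this sum is $n+m-s$. The displayed definitions there contain two misprints: the shape and its conjugate are interchanged in $d_t$, and the summand of $r(M,Y)$ has a constant index. Our reading is the one used in \cite[Example 4.7]{HV}.
\item Step 4 in the proof of \cite[Lemma 4.5]{HV} asserts that lowering all weights in row $\gamma$ to $\omega$ cannot increase the regularity. This fails in Example \ref{ex_counter}. After the second row is changed to $(2,2)$, the exponent with row entries $(6,1,3)$ and column entries $(1,4,6)$ is rectangular and has $r=22$.
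\item The conclusion of \cite{HV} that the depth and the regularity of $S/I(Y)$ are independent of $\kk$ remains true, by Lemma \ref{lem_critical}.
\end{enumerate}
\end{rem}

\end{document}
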